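\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\bm{A}}
\newcommand{\C}{\bm{C}}
\newcommand{\I}{\bm{I}}
\newcommand{\J}{\bm{J}}
\newcommand{\X}{\bm{X}}
\newcommand{\e}{\bm{e}}
\newcommand{\de}{\bm{\delta}}
\newcommand{\bT}{\bm{b}^{\intercal}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\title{Order jumps of arbitrary size in Spectral Deferred Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral deferred corrections (SDC) approximate a Runge--Kutta method by a
sequence of sweeps. Bronasco, Fregin, Ruprecht and Vilmart recently proved that
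suitable sweeps raise the order by two. We prove that lower triangular sweeps
produce jumps of any size. On sufficiently many Gauss or Radau nodes, one such
sweep raises the order from $2K-1$ to $4K+2$, and two such sweeps give any
prescribed order at all internal stages. The full order $2s$ of Gauss
collocation is reached in $s-\sqrt{s}+\OO(1)$ sweeps instead of $s$. For $K$
diagonal sweeps we show that the order never exceeds $2K+1$, and that this bound
is attained for every underlying method of at least that order. Finally, two
orders per diagonal sweep are compatible with L-stability for every $K$ if the
final update is modified.
\end{abstract}

\section{Introduction}

Spectral deferred corrections (SDC) \cite{DGR} replace the coupled stage
equations of an implicit Runge--Kutta method (RKM) with $s$ stages by $K$
simpler iterations, called sweeps. Each sweep is determined by an $s\times s$
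matrix, the \emph{error equation discretisation} (EED). Two classes of EEDs are
in common use.
\begin{enumerate}
\item Lower triangular EEDs, for which the stages of a sweep are computed one
after another \cite{DGR,Weiser}.
\item Diagonal EEDs, for which they are computed in parallel \cite{HSC,CLGR}.
\end{enumerate}
Every sweep gains one order at the internal stages. A larger gain is called an
\emph{order jump}.

Bronasco, Fregin, Ruprecht and Vilmart \cite[Theorem 2]{BFRV} give sufficient
conditions for a jump by two when the RKM satisfies the simplifying assumptions
$B$, $C$ and $D$. They deduce that the EEDs $\diag(\bm c)/(2k)$, $k=1,\dots,K$,
yield order $2K+1$, up to the order of the RKM. They leave open whether
non-diagonal EEDs allow larger jumps, whether other RKM can be used, and whether
repeated jumps can be combined with good stability. The present paper gives
positive answers to these three questions.

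\paragraph{Related work on the order of SDC.}
Iterated RKM are analysed with Butcher series in \cite{JKN}. Jumps by two for
diagonal EEDs were observed numerically in \cite{CLGR,BW}. On equidistant nodes,
correctors of order $r$ gain $r$ orders per correction \cite{COQ,HS}. Tang, Xie
and Yin \cite{TXY} obtain higher gains on general nodes by modifying the
iteration with additional Picard steps. In contrast, the sweeps considered here
have the standard form, with exactly one stage per node.

Iserles and N{\o}rsett \cite{IN} and Jackson and N{\o}rsett \cite{JN} study how
the dependency graph of the stages limits the order, for explicit methods and for
several classes of parallel implicit methods. Our upper bounds use this point of
view, and one of them uses Hairer's positivity argument \cite{Hairer}. Parallel
iterated methods of orders up to ten with strong stability properties are
constructed in \cite{HSC}. Alamri and Ketcheson \cite{AK} find A- and L-stable
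diagonally implicit methods up to order eight by numerical search, and note the
lack of an existence proof from order seven on.

\paragraph{Higher order jumps in SDC.}
Our main results are Theorems \ref{thm:one} and \ref{thm:two}. The first replaces
the jump from $n$ to $n+2$ by a jump from $n$ to $n+r$, for any $r\le n+4$,
provided there are enough nodes. The second shows that two triangular sweeps
suffice for any order. Together with matching upper bounds they give Table
\ref{tab}, in which \cite{BFRV} provides the lower bound in the first row. The
larger jumps also help when the nodes are fixed. For $s=4,12,22,34$ Gauss nodes
we reach order $2s$ with $3,10,19,30$ sweeps, whereas diagonal EEDs need $s$
sweeps.

\begin{table}[h]
\centering
\begin{tabular}{l||c|c|c|c||c|}
EEDs $\backslash$ number of sweeps & 1 & 2 & 3 & 4 & $K\ge2$\\
\hline\hline
all diagonal & 3 & 5 & 7 & 9 & $2K+1$\\
\hline
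diagonal, the last one lower triangular & 6 & 10 & 14 & 18 & $4K+2$\\
\hline
all lower triangular & 6 & $\infty$ & $\infty$ & $\infty$ & $\infty$\\
\hline
\end{tabular}
\caption{Supremum of the order of the SDC method \eqref{eq:sweep},
\eqref{eq:update} over all EEDs of the given type and all numbers of Gauss or
Radau IIA nodes.}
\label{tab}
\end{table}

\paragraph{Structure of the paper.}
Section \ref{sec:sdc} introduces SDC and the facts on Butcher series that we
need. Section \ref{sec:conv} settles the diagonal case, proves the upper bounds
and constructs the larger jumps. Section \ref{sec:stab} treats L-stability, and
Section \ref{sec:sum} summarises the results and their limitations.

\section{Spectral deferred corrections}\label{sec:sdc}

Consider one step of size $h$ for
\[ u'=f(u),\qquad u(0)=u_0, \]
with $f:\R^d\to\R^d$ smooth. The underlying RKM $(\A,\bm b)$ has nodes
$c_i=\sum_j a_{ij}$ and stages $u^{[i]}=u_0+h\sum_j a_{ij}f(u^{[j]})$. We write
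$\C=\diag(\bm c)$ and $\omega(t)=\prod_i(t-c_i)$. For a collocation method the
nodes are distinct and
\begin{equation}\label{eq:coll}
a_{ij}=\frac1{\omega'(c_j)}\int_0^{c_i}\frac{\omega(x)}{x-c_j}\,dx .
\end{equation}
The SDC method with EEDs $\A_\Delta^k=(\tilde a^k_{ij})$ starts from
$u^{[0,i]}=u_0$ and computes, for $k=1,\dots,K$,
\begin{align}
u^{[k,i]}&=u_0+h\sum_{j=1}^s a_{ij}f(u^{[k-1,j]})
 +h\sum_{j=1}^s\tilde a^k_{ij}\big(f(u^{[k,j]})-f(u^{[k-1,j]})\big),
 \label{eq:sweep}\\
u_1&=u_0+h\sum_{i=1}^s b_if(u^{[K,i]}).\label{eq:update}
\end{align}
The EEDs are real and independent of $f$ and $h$. Put $e^k_i=u^{[k,i]}-u^{[i]}$
and $\delta^k_i=f(u^{[k,i]})-f(u^{[i]})$. With matrices acting blockwise on the
stacked vectors,
\begin{equation}\label{eq:err}
\e^k=h(\A-\A_\Delta^k)\de^{k-1}+h\A_\Delta^k\de^k .
\end{equation}
In particular $\e^k=\OO(h|\e^{k-1}|)$ for every EED. Here and below, $\OO$-terms
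in $h$ refer to a fixed method and a fixed problem.

\begin{definition}[iteration order, following \cite{BFRV}]
The SDC method has \emph{iteration order} $P$ if $h\bT\de^K=\OO(h^{P+1})$ for all
$f$. Its \emph{internal stages} have iteration order $P$ if $\e^K=\OO(h^{P+1})$
for all $f$.
\end{definition}

Having order $P$ always means having order at least $P$. If the RKM has order
$p$, then iteration order $P$ implies order $\min(p,P)$.

\subsection{Butcher series and continuous sweeps}

Let $\mathcal F$ be the commutative algebra of real linear combinations of rooted
forests, graded by the number of vertices $|\pi|$. Let $\{\pi\}$ be the tree whose
root has the trees of $\pi$ as children, extended linearly in $\pi$, and let
$\bullet$ be the tree with one vertex. Define algebra homomorphisms
$\phi:\mathcal F\to\R^s$, with the componentwise product, and
$\phi_\infty:\mathcal F\to\R[t]$ by
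\[ \phi(\{\pi\})=\A\phi(\pi),\qquad
   \phi_\infty(\{\pi\})(t)=\int_0^t\phi_\infty(\pi). \]
We use the following standard facts \cite[Section III.1]{HLW}. The stage
$u^{[i]}$ and the solution $u(th)$ are Butcher series
$u_0+\sum_\tau h^{|\tau|}\alpha(\tau)F(\tau)(u_0)/\sigma(\tau)$, with
$\alpha(\tau)=\phi(\tau)_i$ and $\alpha(\tau)=\phi_\infty(\tau)(t)$ respectively.
The RKM has order $p$ if and only if
\begin{equation}\label{eq:oc}
\bT\phi(\gamma)=\int_0^1\phi_\infty(\gamma)\qquad
\text{for all $\gamma\in\mathcal F$ of degree at most $p-1$.}
\end{equation}
A collocation method has order $p\ge s$. It satisfies
$\phi(\pi)_i=\phi_\infty(\pi)(c_i)$ for $|\pi|\le s$, since $\A$ integrates
polynomials of degree less than $s$ exactly.

\begin{definition}[continuous sweep]
Let $\mu\in\R$ and let $V$ be smooth with $V(0)=u_0$. Then $\mathcal S_\mu V$ is
the smooth function $V^+$ defined near $x=0$ by
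\[ V^+(x)=u_0+\int_0^x f(V)+\mu x\big(f(V^+(x))-f(V(x))\big). \]
\end{definition}

The next lemma is the continuous form of the cancellation found in \cite{BFRV}.

\begin{lemma}\label{lem:cont}
Let $V-u=\OO(x^n)$ with $n\ge1$. Then $\mathcal S_\mu V-u=\OO(x^{n+1})$. If
$\mu=1/(n+1)$, then $\mathcal S_\mu V-u=\OO(x^{n+2})$.
\end{lemma}
\begin{proof}
Write $f(V)-f(u)=vx^n+\OO(x^{n+1})$. Then
\[ V^+-u=\Big(\frac1{n+1}-\mu\Big)vx^{n+1}+\OO(x^{n+2})+\OO(x|V^+-u|).\qedhere \]
\end{proof}

\section{Convergence analysis of SDC methods}\label{sec:conv}

\subsection{Convergence order of parallel SDC}

We first remove the simplifying assumptions from the diagonal case of
\cite[Theorem 2]{BFRV}.

\begin{theorem}\label{thm:diag}
Let $(\A,\bm b)$ be any RKM of order $p$, and let $\A_\Delta^k=\mu_k\C$ for
$k=1,\dots,K$. Put $n_0=1$ and
\[ n_k=\begin{cases}n_{k-1}+2&\text{if }\mu_k=1/(n_{k-1}+1),\\
n_{k-1}+1&\text{otherwise.}\end{cases} \]
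Then SDC has order $\min(p,n_K)$. If $a_{sj}=b_j$ for all $j$, the update
$u_1=u^{[K,s]}$ has order $\min(p,n_K-1)$. For $\mu_k=1/(2k)$ we have $n_K=2K+1$.
\end{theorem}
\begin{proof}
Let $U_0=u_0$ and $U_k=\mathcal S_{\mu_k}U_{k-1}$. By Lemma \ref{lem:cont},
$U_k-u=\OO(x^{n_k})$. Define algebra endomorphisms $\Psi_k$ of $\mathcal F$ by
$\Psi_0(\tau)=0$ for all trees $\tau$ and
\[ \Psi_k(\{\pi\})=\{\Psi_{k-1}(\pi)\}
   +\mu_k\,{\bullet}\,\big(\Psi_k(\pi)-\Psi_{k-1}(\pi)\big). \]
They preserve the grading and do not depend on the RKM. Since
$\phi(\bullet)=\bm c$ and $\phi_\infty(\bullet)=t$, the Butcher series of
$u^{[k,i]}$ and $U_k(th)$ have the coefficients $\phi(\Psi_k\tau)_i$ and
$\phi_\infty(\Psi_k\tau)(t)$. The coefficient of $\{\pi\}$ in $u_1$ is
$\bT\phi(\Psi_K\pi)$. Applying \eqref{eq:oc} to $\gamma=\Psi_K\pi$ gives
\[ u_1=u_0+\int_0^hf(U_K)+\OO(h^{p+1})=u(h)+\OO(h^{n_K+1})+\OO(h^{p+1}). \]
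If $a_{sj}=b_j$, then \eqref{eq:oc} gives $\phi(\pi)_s=\phi_\infty(\pi)(1)$ for
all trees, hence all forests, with $|\pi|\le p$. Therefore
$u^{[K,s]}=U_K(h)+\OO(h^{p+1})$.
\end{proof}

For a collocation method, the same comparison of coefficients gives
\begin{equation}\label{eq:hom}
u^{[k,i]}=U_k(c_ih)+\OO(h^{s+1}),\qquad u^{[i]}=u(c_ih)+\OO(h^{s+1}).
\end{equation}
No other choice of diagonal EEDs can improve on $2K+1$.

\begin{theorem}\label{thm:barrier}
Consider SDC with $K\ge1$ sweeps and any underlying RKM.
\begin{enumerate}
\item If all EEDs are diagonal, the order is at most $2K+1$. This remains true if
\eqref{eq:update} is replaced by any Runge--Kutta update that uses the stages of
all sweeps.
\item If the first $K-1$ EEDs are diagonal, the last one is lower triangular,
$c_1\neq0$ and all $b_i>0$, the order is at most $4K+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Regard SDC as an RKM with stages $u^{[k,i]}$, $0\le k\le K$, and mark its
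coefficients and its homomorphism by a hat. Say that a stage has level $0$ if its
row vanishes. Say that it has level at most $k$ if all \emph{other} stages that
occur in its row have level at most $k-1$. Define
\[ \gamma_0=\bullet,\qquad
   \gamma_{k+1}={\bullet}\,\{\gamma_k\}-\{{\bullet}\,\gamma_k\}. \]
Then $\gamma_k$ has degree $2k+1$, and induction gives
$\phi_\infty(\gamma_k)=t^{2k+1}/(2k+1)!$. On the other hand,
\[ \hat\phi(\gamma_{k+1})_i
   =\sum_j\hat a_{ij}(\hat c_i-\hat c_j)\,\hat\phi(\gamma_k)_j , \]
and the term $j=i$ is zero. By induction, $\hat\phi(\gamma_k)$ vanishes at every
stage of level at most $k$.

In the first case all stages have level at most $K$. Thus $\hat\phi(\gamma_K)=0$,
and \eqref{eq:oc} fails for $\gamma_K$ whatever the weights are. This excludes
order $2K+2$.

In the second case we square, as in \cite{Hairer}. Let
$\gamma=\gamma_K-\bullet^{2K+1}/(2K+1)!$, so that $\phi_\infty(\gamma)=0$. Order
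$4K+3$ would require \eqref{eq:oc} for $\gamma^2$, that is,
$\sum_ib_i\hat\phi(\gamma)_{[K,i]}^2=0$. But the stage $[K,1]$ has level at most
$K$, so $\hat\phi(\gamma)_{[K,1]}=-c_1^{2K+1}/(2K+1)!\ne0$.
\end{proof}

\subsection{Analysis of higher order jumps}

We now state the main results. They are proved in Sections \ref{sec:one} and
\ref{sec:two}.

\begin{theorem}\label{thm:one}
Let $(\A,\bm b)$ be a collocation method of order $p$ with
$0<c_1<\dots<c_s\le1$ and all $b_i>0$. Let the first $K\ge0$ sweeps be as in
Theorem \ref{thm:diag}, and put $n=n_K$. Let $r$ and $\ell$ be integers with
\begin{equation}\label{eq:cond}
3\le r\le n+4,\qquad n+r\le s+2,\qquad
\lfloor r^2/4\rfloor+2r-4\le s,\qquad 0\le2\ell\le p-s+1 .
\end{equation}
Then there is a lower triangular EED $\A_\Delta^{K+1}$ which, followed by the
$\ell$ diagonal EEDs
\[ \frac{\I-\C}{2\ell-1},\ \dots,\ \frac{\I-\C}{3},\ \I-\C, \]
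gives iteration order $n+r+2\ell$. In particular, for $\ell=0$ a single sweep
takes the order from $n$ to $n+r$, up to the order $p$ of the RKM.
\end{theorem}

\begin{theorem}\label{thm:two}
For every $P$ there is $s_0$ with the following property. For the Gauss or Radau
IIA method with $s\ge s_0$ nodes, there are lower triangular EEDs
$\A_\Delta^1,\A_\Delta^2$ such that the internal stages have iteration order $P$
after two sweeps.
\end{theorem}

By Theorem \ref{thm:barrier}, the order after one triangular sweep is at most
six. So two sweeps are necessary in Theorem \ref{thm:two} for large $P$, and the
jump in the second sweep is arbitrarily large.

\begin{corollary}
For a collocation method as in Theorem \ref{thm:one} with $s\ge K^2+7K+4$, the
highest order attainable with $K-1$ diagonal sweeps followed by one lower
triangular sweep is exactly $4K+2$. In particular, the bound $r\le n+4$ in
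\eqref{eq:cond} is sharp.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:one} after $K-1$ sweeps with $\mu_k=1/(2k)$, taking
$n=2K-1$, $r=2K+3$ and $\ell=0$. Then $\lfloor r^2/4\rfloor+2r-4=K^2+7K+4$ and
$p\ge s\ge4K+2$. The upper bound is Theorem \ref{thm:barrier}.
\end{proof}

\begin{corollary}
Consider the Gauss method, $p=2s$, or the Radau IIA method, $p=2s-1$, with
$s\ge4$. Let $r$ be the largest integer with $\lfloor r^2/4\rfloor+2r-4\le s$.
Then order $p$ is reached with
\[ \lceil(p+1-r)/2\rceil=s-\sqrt s+\OO(1) \]
sweeps, of which one is lower triangular and all others are diagonal.
\end{corollary}
\begin{proof}
We have $r\ge3$, $s\ge2r-2$ and $r=2\sqrt s+\OO(1)$. Let $n$ be the odd number
with $n+r\in\{s+1,s+2\}$. Then $n\ge r-1$. Start with $(n-1)/2$ sweeps with
$\mu_k=1/(2k)$. Since $p\ge s+2$, there is $\ell\ge0$ with
$n+r+2\ell\in\{p,p+1\}$, and $2\ell\le p-s$. Hence \eqref{eq:cond} holds. The
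number of sweeps is $(n+2\ell+1)/2$.
\end{proof}

The smallest instance of the mechanism can be checked by hand, and needs fewer
nodes than \eqref{eq:cond} asks for.

\begin{example}
For the two-stage Gauss method let
\[ \A_\Delta^1=\begin{pmatrix}(3-\sqrt3)/12&0\\
   (1+\sqrt3)/4&(3-\sqrt3)/6\end{pmatrix}. \]
Then $(\A-\A_\Delta^1)\bm c=0$ and $\bT(\A-\A_\Delta^1)\bm c^2=0$. Since
$\de^0=-h\bm c\,u''(0)-\frac12h^2\bm c^2u'''(0)+\OO(h^3)$, equation
\eqref{eq:err} gives $\e^1=\OO(h^3)$ and $\bT\e^1=\OO(h^4)$. Hence
$h\bT\de^1=\OO(h^5)$, and one sweep raises the order from one to four. The second
stage is given an error that cancels the error of the first.
\end{example}

\subsubsection{Order jumps with one triangular sweep}\label{sec:one}

The first stages of a triangular sweep can measure the error left by the previous
sweep. The remaining stages can then be given prescribed errors.

\begin{lemma}\label{lem:steer}
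Let $(\A,\bm b)$ be a collocation method with nonzero nodes, let the first
$K\ge0$ sweeps be as in Theorem \ref{thm:diag}, and put $n=n_K$. Let $r\ge3$,
$n+r\le s+2$ and $g=\lfloor r^2/4\rfloor\le s$. Let $\X\in\R^{s\times g}$ be any
matrix whose first $g$ rows form the identity. Then there is a lower triangular
$\A_\Delta^{K+1}$ such that, for all $f$,
\[ \e^{K+1}=\X\bar\e+\OO(h^{n+r}),\qquad
   \bar\e:=(e^{K+1}_j)_{j=1}^g=\OO(h^{n+2}). \]
\end{lemma}
\begin{proof}
Put $N=n+r-2\le s$ and $\Delta_i=f(u^{[K+1,i]})-f(u^{[K,i]})$. Split
$\{1,\dots,g\}$ into consecutive groups of sizes $r+1-2m$, for
$m=1,\dots,\lfloor r/2\rfloor$. These sizes add up to $g$. Call a quantity
\emph{available after group $m$} if, up to $\OO(h^{N+1})$, it is a linear
combination of the $\Delta_j$ from the first $m$ groups, with coefficients
independent of $f$ and $h$.

Let $V_0=U_K$, $\nu_m=1/(n+2m-1)$ and $V_m=\mathcal S_{\nu_m}V_{m-1}$. By Lemma
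\ref{lem:cont}, $V_m-u=\OO(x^{n+2m})$. Let $G_m=f(V_m)-f(V_0)$ have the Taylor
coefficients $G_{m,l}$. We construct the rows of group $m$ so that
\begin{enumerate}
\item[(i)] $u^{[K+1,i]}=V_m(c_ih)+\OO(h^{N+1})$ for $i$ in group $m$,
\item[(ii)] $h^lG_{m,l}$ is available after group $m$ for all $l\le N$.
\end{enumerate}
For $m=0$, (ii) holds because $G_0=0$. For $m\ge1$, the definition of $V_m$ reads
\[ V_m(x)=u_0+\int_0^xf(V_0)
   +\Big[\int_0^xG_{m-1}-\nu_mxG_{m-1}(x)\Big]+\nu_mxG_m(x). \]
Take $x=c_ih$ with $i$ in group $m$. By \eqref{eq:hom}, the first integral is
$h\sum_ja_{ij}f(u^{[K,j]})+\OO(h^{N+1})$. By (ii) for $m-1$, the bracket equals
$h\sum_j\tilde a_{ij}\Delta_j+\OO(h^{N+2})$ for certain constants
$\tilde a_{ij}$, where $j$ runs over the earlier groups. Let row $i$ of the EED
consist of these constants and $\tilde a_{ii}=\nu_mc_i$. Then $V_m(c_ih)$
satisfies the stage equation \eqref{eq:sweep} up to $\OO(h^{N+1})$, which proves
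(i). It follows that
\[ \Delta_i=\sum_{l\le N}c_i^l\,h^lG_{m,l}+\OO(h^{N+1})
   \qquad\text{for $i$ in group $m$.} \]
For $l<n+2m-2$ we have $G_{m,l}=G_{m-1,l}$, so these terms are already available.
There remain $r+1-2m$ consecutive values of $l$, one for each node of the group.
The nodes are distinct and nonzero, so this Vandermonde system is invertible. This
proves (ii).

For $m=\lfloor r/2\rfloor$ we have $n+2m\ge N+1$. By \eqref{eq:hom},
$\delta_j^K=-G_m(c_jh)+\OO(h^{N+1})$ for all $j\le s$. Hence there is a constant
matrix $\bm Z\in\R^{s\times g}$ with
\[ \de^K=\bm Z\bar{\bm\Delta}+\OO(h^{N+1}),\qquad
   \bar{\bm\Delta}=(\Delta_j)_{j=1}^g . \]
Let $\bm L$ denote the first $g$ columns of the EED, and set its other columns to
zero. By \eqref{eq:err},
\[ \e^{K+1}=h(\A\bm Z+\bm L)\bar{\bm\Delta}+\OO(h^{n+r}). \]
The first $g$ rows of $\A\bm Z+\bm L$ are already fixed. Call this block $\bm M$
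and set $\bm L=\X\bm M-\A\bm Z$. This leaves the first $g$ rows of $\bm L$
unchanged, so the EED is lower triangular, and
$\e^{K+1}=\X\bar\e+\OO(h^{n+r})$. The bound on $\bar\e$ follows from (i),
\eqref{eq:hom} and $N+1\ge n+2$.
\end{proof}

Next we determine which errors are passed to the output by the last $\ell$ sweeps.
Let $\J$ be block diagonal with blocks $f'(u^{[i]})$, and put
\[ \bm D_j=\frac{\I-\C}{2j-1},\quad
   \bm S_j=h\J(\I-h\bm D_j\J)^{-1}(\A-\bm D_j),\quad
   \bm\Lambda_0=\bT,\quad \bm\Lambda_j=\bm\Lambda_{j-1}\bm S_j . \]
Both $\bm\Lambda_j$ and $\bm\Lambda_j\J$ are rows of $s$ blocks of size
$d\times d$. Fixing one position within the blocks and taking the Taylor
coefficient of $h^m$ gives a vector in $\R^s$. We call it a \emph{coefficient
vector of degree $m$}.

\begin{lemma}\label{lem:dual}
Let the RKM have order $p$, and let $\bm y$ be a coefficient vector of degree $m$
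of $\bm\Lambda_j$ or $\bm\Lambda_j\J$. There is a polynomial $q$ of degree at most
$m-2j$, with $q=0$ if $m<2j$, such that
\[ \sum_{i=1}^s\big(y_i-b_i(1-c_i)^{2j}q(c_i)\big)v(c_i)=0 \]
for all polynomials $v$ of degree at most $p-1-m$.
\end{lemma}
\begin{proof}
Taylor expansion gives the formal series
\[ f'(u^{[i]})=\sum_\pi h^{|\pi|}\phi(\pi)_iJ_\pi,\qquad
   f'(u(th))=\sum_\pi h^{|\pi|}\phi_\infty(\pi)(t)J_\pi \]
over forests, with the same matrices $J_\pi$. Thus $\bm y^\intercal$ is a linear
combination of products of $\bT$ with factors $\A$, $\I-\C$ and $\diag\phi(\pi)$.
These factors carry the powers $h$, $h$ and $h^{|\pi|}$. Consequently
$\bm y^\intercal v(\bm c)=\bT\phi(\gamma)$ for some $\gamma$ of degree at most
$m+\deg v\le p-1$. By \eqref{eq:oc}, this number is unchanged if we replace
$\bT,\A,\C,\J$ by $\int_0^1$, $\int_0^t$, $t$ and $J=f'(u(th))$.

After this replacement $\bm\Lambda_j$ becomes a functional
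$v\mapsto\int_0^1\lambda_jv\,dt$ with $\lambda_0=I$. Put $x=h(1-t)$, so that
$J=f'(u(h-x))$ is a formal power series in $x$ and $h$. Exchanging the order of
integration gives
\[ \lambda_j=\int_0^x\kappa_j\,dx-\frac{x}{2j-1}\kappa_j,\qquad
   \kappa_j=\lambda_{j-1}J\Big(I-\frac{xJ}{2j-1}\Big)^{-1}. \]
If $\lambda_{j-1}$ is divisible by $x^{2j-2}$, so is $\kappa_j$. The map
$\kappa_j\mapsto\lambda_j$ annihilates $x^{2j-2}$ and raises each higher power of
$x$ by one. By induction, $\lambda_j$ and $\lambda_jJ$ are divisible by $x^{2j}$.
After substituting $x=h(1-t)$, the entries of their coefficients of $h^m$ have the
form $(1-t)^{2j}q(t)$ with $q$ as stated. Hence
$\bm y^\intercal v(\bm c)=\int_0^1(1-t)^{2j}qv\,dt$. The integrand has degree at
most $p-1$, so the quadrature rule $(\bm b,\bm c)$ evaluates it exactly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $\mathcal T\subset\R^s$ be the space of vectors of the form
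\[ y_i=b_i(1-c_i)^{2\ell}q_1(c_i)+\frac{q_2(c_i)}{\omega'(c_i)},
   \qquad \deg q_1,\ \deg q_2\le r-3 . \]

\emph{Step 1: the coefficient vectors.} If $m<2j\le2\ell$, then
$p-1-m\ge s-1$ by \eqref{eq:cond}, and Lemma \ref{lem:dual} forces $\bm y=0$.
Therefore
\begin{equation}\label{eq:Lam}
\bm\Lambda_j=\OO(h^{2j}),\qquad 0\le j\le\ell .
\end{equation}
If $m\le2\ell+r-3$, then $p-1-m\ge s-r+1$. The vectors that annihilate all
polynomials of degree at most $s-r+1$ form a space of dimension $r-2$. It consists
of the vectors $(q_2(c_i)/\omega'(c_i))_i$ with $\deg q_2\le r-3$, because
$\sum_iw(c_i)/\omega'(c_i)=0$ whenever $\deg w\le s-2$. By Lemma \ref{lem:dual},
all coefficient vectors of $\bm\Lambda_\ell\J$ of degree at most $2\ell+r-3$ lie
in $\mathcal T$.

\emph{Step 2: the choice of $\X$.} Let $H$ be the set of the last $2r-4$ indices.
They all exceed $g=\lfloor r^2/4\rfloor$. Suppose that $\bm y\in\mathcal T$
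vanishes on $H$. Then
\[ \frac{q_1(c_i)q_2(c_i)}{\omega'(c_i)}
   =-b_i(1-c_i)^{2\ell}q_1(c_i)^2\le0,\qquad i\in H . \]
Since $\deg(q_1q_2)\le|H|-2$, the divided difference
\[ \sum_{i\in H}\frac{q_1(c_i)q_2(c_i)}{\prod_{j\in H\setminus\{i\}}(c_i-c_j)} \]
is zero. Its denominators have the same signs as $\omega'(c_i)$. So all its terms
are nonpositive, and therefore zero. Hence $q_1$ vanishes at the nodes $c_i<1$ with
$i\in H$, of which there are at least $2r-5\ge r-2$. This gives $q_1=0$ and then
$q_2=0$.

Restriction to $H$ is thus injective on $\mathcal T$. So every linear functional on
$\mathcal T$, in particular $\bm y\mapsto-y_j$ for $j\le g$, has the form
$\bm y\mapsto\sum_{i\in H}X_{ij}y_i$. Complete these entries by the identity in the
first $g$ rows and by zeros elsewhere. Then $\bm y^\intercal\X=0$ for all
$\bm y\in\mathcal T$, and Step 1 gives
\begin{equation}\label{eq:LamX}
\bm\Lambda_\ell\J\X=\OO(h^{2\ell+r-2}).
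\end{equation}
Let $\A_\Delta^{K+1}$ be the EED that Lemma \ref{lem:steer} provides for this $\X$.

\emph{Step 3: the error.} Let $k=K+1+\ell$. Sweep $k-j+1$ uses $\bm D_j$, for
$1\le j\le\ell$. From \eqref{eq:err} and $\de=\J\e+\OO(|\e|^2)$ we obtain
\[ \de^{k-j+1}=\bm S_j\de^{k-j}+\OO(|\e^{k-j+1}|^2). \]
Iterating this and linearising $\de^{K+1}$ gives
\[ \bT\de^k=\bm\Lambda_\ell\J\e^{K+1}
   +\sum_{j=0}^{\ell}\bm\Lambda_j\,\OO(|\e^{k-j}|^2). \]
The first term is $\OO(h^{n+r+2\ell})$ by Lemma \ref{lem:steer}, \eqref{eq:Lam}
and \eqref{eq:LamX}. Each sweep gains one order at the stages, so
$\e^{k-j}=\OO(h^{n+2+\ell-j})$. By \eqref{eq:Lam}, the sum is
$\OO(h^{2n+4+2\ell})$. Since $r\le n+4$, we conclude that
$h\bT\de^k=\OO(h^{n+r+2\ell+1})$.
\end{proof}

\subsubsection{Order jumps with two triangular sweeps}\label{sec:two}

The bound $r\le n+4$ arises because positive weights cannot cancel squares of
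errors. The first rows of $\A$ have entries of both signs, so a second sweep can
cancel them. The next lemma gives the precise property that we need. Recall that
the largest gap between Gauss or Radau IIA nodes in $[0,1]$ tends to zero as
$s\to\infty$, since these quadrature rules converge for continuous functions.

\begin{lemma}\label{lem:cluster}
Fix positive integers $q,P,M$ and $\varepsilon>0$, and put $Q=q(P+1)$. For the
Gauss or Radau IIA method let
\[ \bm y_j=(a_{ij}c_j^l)_{1\le i\le q,\ 0\le l\le P}\in\R^Q . \]
For all large $s$ there are a basis of $\R^Q$ and $2Q$ disjoint sets
$H_1^\pm,\dots,H_Q^\pm$, each consisting of $M$ indices $j>q$, with the following
property. For $j\in H_\nu^\pm$, the coordinate vector of $\pm\bm y_j$ in this basis
is within $\varepsilon$ of the $\nu$-th unit vector.
\end{lemma}
\begin{proof}
By \eqref{eq:coll}, for $j>q$ we have $\bm y_j=\Gamma(c_j)/\omega'(c_j)$, where
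\[ \Gamma_{il}(t)=t^l\int_0^{c_i}\frac{\omega(x)}{x-t}\,dx . \]
We work on $T=[1/3,2/3]$, and note that $c_q\to0$ as $s\to\infty$.

\emph{Step 1: the function $\Gamma$.} We claim that, for large $s$, every
nontrivial combination $w=\sum\lambda_{il}\Gamma_{il}$ satisfies
\begin{equation}\label{eq:bern}
w\not\equiv0\ \text{on }T,\qquad \max_T|w'|\le B\max_T|w| ,
\end{equation}
with $B$ independent of $s$ and $\lambda$. Put
$\rho(x)=\omega(x)\sum\lambda_{il}x^l\mathbf 1_{[0,c_i]}(x)$. Then $w(t)$ differs
from $\int\rho(x)(x-t)^{-1}dx$ by a polynomial of degree less than $P$. On each of
the $q$ intervals cut out by $0,c_1,\dots,c_q$, the function $\rho/\omega$ is a
polynomial of degree at most $P$, and not all of these polynomials vanish. So there
is a monic polynomial $S$ of degree at most $Q$, with all roots in $[0,c_q]$, such
that $S\rho$ does not change sign. It follows that
\[ S(t)w(t)=R(t)+\kappa\int\frac{d\sigma(x)}{x-t}, \]
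where $R$ is a polynomial of degree less than $P+Q$, $\kappa=\int S\rho\ne0$, and
$d\sigma=\kappa^{-1}S\rho\,dx$ is a probability measure on $[0,c_q]$. As
$s\to\infty$ the last integral tends to $-1/t$ in $C^1(T)$, uniformly in $\sigma$.
Since $1/t$ is not a polynomial, equivalence of norms in finite dimension shows
that the $C^0(T)$ and $C^1(T)$ norms of $Sw$ are both comparable to
$\max_T|R|+|\kappa|$, uniformly for large $s$. As $S$ and $1/S$ are uniformly
bounded in $C^1(T)$, this proves \eqref{eq:bern}.

We now use Auerbach's choice of a basis. Let $t_1,\dots,t_Q\in T$ maximise
$|\det(\Gamma(t_1),\dots,\Gamma(t_Q))|$. The maximum is positive by
\eqref{eq:bern}. By Cramer's rule, the coordinates of $\Gamma(t)$ in the basis
$\Gamma(t_\nu)$ are bounded by one on $T$. By \eqref{eq:bern} they are
$B$-Lipschitz. In particular, the points $t_\nu$ are at least $1/B$ apart.

\emph{Step 2: the factor $\omega'(c_j)$.} The node polynomial satisfies the
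hypergeometric equation $t(1-t)\omega''+a(t)\omega'+\lambda_s\omega=0$. Here
$a=1-2t$ and $\lambda_s=s(s+1)$ for Gauss, while $a=1-t$ and $\lambda_s=s^2$ for
Radau IIA. Following Sonin's method \cite[Chapter VII]{Szego}, put
$E=t(1-t)\omega'^2+\lambda_s\omega^2$. Then $E'=(1-2t-2a)\omega'^2$, so
$|E'|\le\frac92E$ on $T$. Since $E(c_j)=c_j(1-c_j)\omega'(c_j)^2$, the map
$c_j\mapsto\log|\omega'(c_j)|$ is Lipschitz on the nodes in $T$, uniformly in $s$.

For each $\nu$ take the $2M$ nodes in $T$ closest to $t_\nu$, and let $c_{j_\nu}$
be one of them. Their distances to $t_\nu$ tend to zero, so these $Q$ sets are
disjoint for large $s$. The signs of $\omega'(c_j)$ alternate and split each set
into halves $H_\nu^\pm$. The ratios $|\omega'(c_j)/\omega'(c_{j'})|$ tend to one
within a set and remain bounded between different sets. By Step 1, the basis
$\Gamma(t_\nu)/|\omega'(c_{j_\nu})|$ has the required property.
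\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume $P\ge2$. For the first sweep apply Lemma \ref{lem:steer} with $K=0$,
$n=1$ and $r=P+1$. The rows $X_j\in\R^g$ of $\X$ with $j>g$ are still free. Let
$\bm m(\xi)=(\xi^\beta)_{1\le|\beta|\le P}\in\R^M$ be the vector of nonconstant
monomials of degree at most $P$ in $\xi\in\R^g$. By Lemma \ref{lem:steer},
\eqref{eq:hom} and Taylor expansion,
\begin{align*}
\delta^1_j&=f\big(u(c_jh)+X_j\bar\e\big)-f\big(u(c_jh)\big)+\OO(h^{P+1})\\
&=\sum_{l=0}^P\ \sum_{1\le|\beta|\le P}c_j^lX_j^\beta\,v_{l\beta}(h)+\OO(h^{P+1}),
\end{align*}
where the vectors $v_{l\beta}(h)$ do not depend on $j$. Let $\bm\Phi$ be the matrix
with rows $(c_j^lX_j^\beta)_{l,\beta}$. By \eqref{eq:err}, we have
$\e^2=\OO(h^{P+2})$ as soon as
\begin{equation}\label{eq:kill}
(\A-\A_\Delta^2)\bm\Phi=0 .
\end{equation}

Fix $\xi_1,\dots,\xi_M\in\R^g$ such that the $\bm m(\xi_a)$ form a basis of $\R^M$.
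Put $q=g+(P+1)M$. Among the rows $X_j$ with $g<j\le q$, let each $\xi_a$ occur
$P+1$ times. By invertibility of Vandermonde matrices, the corresponding rows of
$\bm\Phi$ form a basis of $\R^{(P+1)M}$. Hence, for $i>q$, row $i$ of
\eqref{eq:kill} can be satisfied with entries $\tilde a_{ij}^2$ supported on
$g<j\le q$, whatever the remaining $X_j$ are. Let the first $q$ rows of
$\A_\Delta^2$ be zero. Then $\A_\Delta^2$ is lower triangular, and the first $q$
rows of \eqref{eq:kill} read $\sum_{j=1}^s\bm y_j\otimes\bm m(X_j)=0$. It therefore
suffices to show that, for large $s$, the map
\[ \Theta:(X_j)_{j>q}\longmapsto\sum_{j>q}\bm y_j\otimes\bm m(X_j)
   \in\R^Q\otimes\R^M \]
is onto. Scaling all $X_j$ by $t$ multiplies the components with index $\beta$ by
$t^{|\beta|}$, where $|\beta|\ge1$. So it is enough that the image of $\Theta$
contains a neighbourhood of zero.

Use the basis and the sets from Lemma \ref{lem:cluster}. Assign the values
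$\xi_1,\dots,\xi_M$ to the rows in $H_\nu^-$, the values
$t_{\nu1}\xi_1,\dots,t_{\nu M}\xi_M$ to the rows in $H_\nu^+$, and zero to all other
rows $j>q$. In coordinates, $\Theta$ becomes a polynomial map of the $QM$ variables
$t_{\nu a}$. Its coefficients are within $\OO(\varepsilon)$ of those of the map
\[ (t_{\nu a})\longmapsto
   \Big(\sum_{a=1}^M\big(\bm m(t_{\nu a}\xi_a)-\bm m(\xi_a)\big)\Big)_{\nu=1}^Q , \]
which does not depend on $s$. This map vanishes when all $t_{\nu a}=1$. Its
derivative there is invertible, because the vectors $(|\beta|\xi_a^\beta)_\beta$
form a basis of $\R^M$. By the implicit function theorem, a zero with invertible
derivative persists for $\varepsilon$ below a threshold that depends only on $P$.
For such $\varepsilon$ and large $s$, the image of $\Theta$ contains a neighbourhood
of zero.
\end{proof}

\section{Stability and order jumps}\label{sec:stab}

On the test equation $u'=\lambda u$, $u_0=1$, a method gives $u_1=R(z)$ with
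$z=\lambda h$. It is L-stable if $|R(z)|\le1$ for $\operatorname{Re}z\le0$ and
$R(\infty)=0$. The EEDs $\C/(2k)$ do not preserve the L-stability of the underlying
method \cite{BFRV}. We show that it can be restored without a further sweep. Note
that $U_1(x)$ is now the trapezoidal step of length $x$, and that
$u^{[1,i]}=U_1(c_ih)$ holds exactly.

\begin{theorem}\label{thm:stab}
Let $K\ge1$, let $\A_\Delta^k=\C/(2k)$, and let the underlying method be Radau IIA.
\begin{enumerate}
\item For all sufficiently large $s$ there are real weights $w_i$ such that the
update
\[ u_1=u^{[K,s]}+\sum_{i=1}^sw_i\big(u^{[1,i]}-u_0\big) \]
gives an L-stable method of order $2K$.
\item For every $s\ge K+1$ there are finitely many $\theta_i>0$ and $w_i\in\R$ such
that adding
\[ h\sum_iw_i\big(f(U_1(\theta_ih))-f(u_0)\big) \]
to \eqref{eq:update} gives an L-stable method of order $2K+1$.
\end{enumerate}
\end{theorem}

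The first method has no additional stages. The additional stages of the second can
be computed in parallel with the first sweep. All its stages have level at most $K$,
so its order is optimal by the proof of Theorem \ref{thm:barrier}. In particular,
L-stable diagonally implicit RKM with an explicit first stage exist for every order.

\subsection{The stability function for many nodes}

Let $\Omega=\{\operatorname{Re}z\le1\}\cup\{\infty\}$ and
$(\mathcal HW)(z)=\int_0^1W(tz)\,dt$. For the test equation,
$U_k(x)=W_k(\lambda x)$ with $W_0=1$ and
\begin{equation}\label{eq:W}
W_k=1+\eta_k\,(1+2k\,\mathcal HW_{k-1}-W_{k-1}),\qquad \eta_k(z)=\frac z{2k-z}.
\end{equation}
We have $|\eta_k|\le1$ on $\Omega$. By induction and dominated convergence, $W_k$ is
continuous on the compact set $\Omega$ and holomorphic inside. The vectors
$\bm u^k=(u^{[k,i]})_i$ satisfy
\begin{equation}\label{eq:Wd}
u^{[k,i]}=1+\eta_k(c_iz)\big(1+2k(\C^{-1}\A\bm u^{k-1})_i-u^{[k-1,i]}\big).
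\end{equation}
Thus the stages are rational functions of $z$ that are bounded on $\Omega$.

\begin{lemma}\label{lem:limit}
The functions $R_s(z)=u^{[K,s]}$ converge to $W_K$ uniformly on $\Omega$ as
$s\to\infty$.
\end{lemma}
\begin{proof}
Use the norm $\|\bm v\|=(\sum_ib_i|v_i|^2)^{1/2}+|v_s|$. For a polynomial $q$ of
degree less than $s$ we have $\C^{-1}\A q(\bm c)=(\mathcal Hq)(\bm c)$, and Radau
quadrature is exact for $|q|^2$ and $|\mathcal Hq|^2$. Hardy's inequality
$\|\mathcal Hq\|_{L^2}\le2\|q\|_{L^2}$ on $[0,1]$ and the bound
$|\mathcal Hq(1)|\le\|q\|_{L^2}$ give $\|\C^{-1}\A\|\le3$.

Let $W$ be continuous on $\Omega$ with $|W|\le B$, and put $v_z(t)=W(zt)$. Fix
$0<\varepsilon<1$. The functions $t\mapsto W(z\max(t,\varepsilon))$, $z\in\Omega$,
are bounded and equicontinuous on $[0,1]$. So they are within $\varepsilon$ of their
Bernstein polynomials $q_z$ of some degree independent of $z$. Both $|v_z-q_z|$ and
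$|\mathcal H(v_z-q_z)|$ are bounded by the continuous function
$\chi(t)=\varepsilon+2B\min(1,\varepsilon/t)$. For large $s$ we get
\[ \sup_z\|\C^{-1}\A v_z(\bm c)-(\mathcal Hv_z)(\bm c)\|\le4\|\chi(\bm c)\| . \]
The right side tends to $4\|\chi\|_{L^2}+4\chi(1)=\OO(\sqrt\varepsilon)$. Hence the
left side tends to zero.

Apply this to $W=W_{k-1}$ and subtract \eqref{eq:W} from \eqref{eq:Wd}. The numbers
$d_k=\sup_z\|\bm u^k-W_k(z\bm c)\|$ satisfy $d_0=0$ and
$d_k\le(6k+1)d_{k-1}+o(1)$. So $d_K\to0$, and the claim follows from $c_s=1$.
\end{proof}

\subsection{Construction of L-stable updates}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{Step 1: corrections that keep the order.} Put
$\psi_\theta(z)=z/(1-\theta z/2)$. For the test equation,
$U_1(\theta h)-1=\theta\psi_\theta(z)$. Let $\theta_i>0$ be distinct. Call a real
rational function $\rho$ \emph{admissible} if it is bounded at infinity, has only
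simple poles, all among the $2/\theta_i$, and is $\OO(z^{2K+1})$ at zero. Partial
fractions then give $\rho=\sum_iw_i\theta_i\psi_{\theta_i}$, and comparing Taylor
coefficients gives $\sum_iw_i\theta_i^l=0$ for $1\le l\le2K$. Hence, for every $f$,
\[ \sum_iw_i\big(U_1(\theta_ih)-u_0\big)=\OO(h^{2K+1}),\qquad
   h\sum_iw_i\big(f(U_1(\theta_ih))-f(u_0)\big)=\OO(h^{2K+2}). \]
So the corrections in the two statements keep the orders $2K$ and $2K+1$ given by
Theorem \ref{thm:diag}. They add $\rho$ and $z\rho$, respectively, to the stability
function.

The products $\Pi_m=\psi_{\theta_1}\cdots\psi_{\theta_m}$ are admissible for
$m\ge2K+1$. Write $\psi=\psi_{1/2}$. Since
$\psi_\theta/\psi=1+(\theta/2-1/4)\psi_\theta$, we have
\begin{equation}\label{eq:Pi}
|\Pi_m-\psi^m|=o(1)\,|\psi|^{m+1}\qquad\text{as }\theta_1,\dots,\theta_m\to1/2,
\end{equation}
uniformly for $\operatorname{Re}z\le0$.

\emph{Step 2: the target.} Let $R_*=P_*/Q_*$ be the Pad\'e approximant of $e^z$
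with degrees $K$ and $K+1$. It has order $2K+1$ and is L-stable
\cite[Sections IV.3--IV.5]{HW}. The polynomial $|Q_*(iy)|^2-|P_*(iy)|^2$ has degree
$2K+2$ and is $\OO(y^{2K+2})$, so it is a positive multiple of $y^{2K+2}$. Hence
there is $\varepsilon>0$ with
\begin{equation}\label{eq:margin}
|R_*|\le1-6\varepsilon|\psi|^{2K+2}\qquad\text{on the imaginary axis.}
\end{equation}

\emph{Step 3: the first statement.} Since $W_K-e^z=\OO(z^{2K+1})$, there is
$a\in\R$ for which
\[ E=\frac{R_*-W_K-a\psi^{2K+1}}{\psi^{2K+2}} \]
is holomorphic at zero. The function $\psi$ maps the closed left half-plane,
including $\infty$, bijectively onto the disc $|\psi+2|\le2$. As a function of
$\psi$, $E$ is continuous on this disc, holomorphic inside and real on the real
axis. It is therefore within $\varepsilon$ of a real polynomial
$\sum_{m=0}^Na_m\psi^m$.

By Lemma \ref{lem:limit}, $(R_s-W_K)/\psi^{2K+2}$ tends to zero uniformly on
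$\Omega\cap\{|z|\ge1/2\}$. By \eqref{eq:hom} it is holomorphic at zero for
$s\ge2K+1$, so the maximum principle gives uniform convergence on $|z|\le1/2$ as
well. Let $\theta_1,\dots,\theta_{2K+2+N}$ be the nodes closest to $1/2$, and put
\[ R=R_s+a\Pi_{2K+1}+\sum_{m=0}^Na_m\Pi_{2K+2+m}. \]
By \eqref{eq:Pi}, for large $s$ we have $|R-R_*|\le2\varepsilon|\psi|^{2K+2}$ on the
left half-plane. As $R_*(\infty)=0$, changing $a_0$ by at most $3\varepsilon$
achieves $R(\infty)=0$. After this change $|R-R_*|\le6\varepsilon|\psi|^{2K+2}$. By
\eqref{eq:margin}, $|R|\le1$ on the imaginary axis. All poles of $R$ are positive,
so $R$ is L-stable by the maximum principle. Since $R-R_s$ is admissible, Step 1
provides the weights.

\emph{Step 4: the second statement.} The stability function $1+z\bT\bm u^K$ of
\eqref{eq:update} has order $2K+1$, has only positive poles, and grows at most
linearly. Subtract a multiple of $z\Pi_{2K+1}$, formed with any distinct positive
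parameters, to obtain a function $\tilde R$ that is bounded at infinity. Repeat
Step 3 with $\tilde R$ in place of both $W_K$ and $R_s$, with $a=0$, and with new
distinct parameters close to $1/2$. The functions $\Pi_m/z$ with $m\ge2K+2$ are
admissible. So the total correction has the form $z\rho$ with $\rho$ admissible,
and Step 1 applies again.
\end{proof}

\section{Summary}\label{sec:sum}

Two orders per sweep is the exact limit for diagonal EEDs, and it is attained
without simplifying assumptions on the underlying RKM. Lower triangular EEDs go
beyond it. On enough nodes, one triangular sweep after diagonal ones doubles the
order, and two triangular sweeps give any order. On a fixed set of Gauss or Radau
IIA nodes, one triangular sweep saves about $\sqrt s$ sweeps. Two orders per diagonal
sweep can be combined with L-stability.

All results concern the non-stiff order, and we make no claim about computational
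efficiency. A triangular sweep contains several sequential solves, and the
coefficients constructed here may be large. The EED of Theorem \ref{thm:one} is
found by solving linear systems, but Theorems \ref{thm:two} and \ref{thm:stab} give
no bound on the number of stages. We have not proved stability for the triangular
EEDs, nor L-stability with an unmodified update. The least number of triangular
sweeps that yields order $2s$ on $s$ Gauss nodes also remains open.

\end{document}
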